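# In dimension three, being a multiplier ideal is a Diophantine condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrally closed ideals in two-dimensional regular local rings are known to be multiplier ideals. In higher dimension Lazarsfeld and Lee found a restriction on the syzygies of multiplier ideals. We show that no restriction of that kind can characterize them. To a plane cubic over a field $k$ of characteristic zero we attach an integrally closed ideal in three variables, and show that recognizing it as a multiplier ideal amounts to finding a $k$-rational point. It follows that an ideal in four variables over $\mathbb C$ can be a multiplier ideal analytically without being one algebraically. For complete intersections of codimension $r$, in any dimension, we do obtain a characterization: the log canonical threshold must exceed $r-1$. We also find an obstruction over $\mathbb C$ which comes from the genus of a curve.

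**Introduction.** Every multiplier ideal is integrally closed. Lipman and Watanabe [LW], and independently Favre and Jonsson [FJ], proved the converse for two-dimensional regular local rings with algebraically closed residue field. Tucker [T] extended it to log terminal surfaces.

The question behind [LW] is what distinguishes multiplier ideals from other integrally closed ideals. In dimension $n\ge3$ the principal result is that of Lazarsfeld and Lee [LL] (see also [LLS]): for $p\geq1$, no minimal $p$-th syzygy of a multiplier ideal vanishes modulo $\mathfrak m^{n+1-p}$. This gave the first integrally closed ideals that are not multiplier ideals. It left open whether some sharper condition of the same nature is sufficient.

We show that in general none is, and we find the exact condition for complete intersections. Let $k$ be a field of characteristic zero. In (i) and (iii) the ring is $R=k[x,y,z]_{(x,y,z)}$, with maximal ideal $\mathfrak m$.

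**Main Result.**

(i) *Let $F,A,B$ be cubic forms. Assume that $C=\{F=0\}\subset\mathbb P^2_k$ is smooth, and that $D=\{A=B=0\}$ consists of nine distinct geometric points, none on $C$. Then the integrally closed ideal*
$$(FA,FB)+\mathfrak m^7$$
*is a multiplier ideal if and only if $C\cup D$ has a $k$-rational point.*

(ii) *Let $R$ be any regular local ring essentially of finite type over $k$. Let $I$ be generated by a regular sequence of length $r\geq1$, and let $m\ge1$. Then $I^m$ is a multiplier ideal if and only if $\operatorname{lct}(I)>r-1$.*

(iii) *Let $k$ be algebraically closed, let the form $F$ define a smooth plane curve of degree $d$ and genus $g$, and let $j\ge 3d$. If $J$ is a multiplier ideal with $(F)+\mathfrak m^{j+1}\subsetneq J\subset (F)+\mathfrak m^j$, then*
$$\dim_k J/\big((F)+\mathfrak m^{j+1}\big)\ge g-1.$$

The ideal in (i) always becomes a multiplier ideal over $\bar k$. So no criterion that is unaffected by extension of the residue field can characterize multiplier ideals. This excludes conditions on syzygies, Hilbert functions or vanishing of cohomology. Over $\mathbb C$ the same phenomenon separates algebraic from analytic multiplier ideals (Corollary 2.4). Part (iii) shows that the condition of [LL] is insufficient even for $\mathfrak m$-primary ideals over $\mathbb C$. We do not obtain a characterization of all multiplier ideals.

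Throughout, "multiplier ideal" means an ideal $\mathcal J(I^c)$ with $I\ne0$ and $c>0$. One may take $c$ rational, and mixed ideals $\mathcal J(I_1^{c_1}I_2^{c_2})$ with rational exponents are of this form. The vanishing theorems used below pass from $\bar k$ to $k$ by flat base change.

## 1. Geometric criteria

This section gives two necessary conditions and one sufficient condition for an ideal to be a multiplier ideal.

**(1.1).** (Multiplier ideals.) Let $h:Y\to\operatorname{Spec}R$ be a log resolution of $I$, with $I\mathcal O_Y=\mathcal O_Y(-G)$ and relative canonical divisor $K_h$. Put $L=\mathcal O_Y(K_h-\lfloor cG\rfloor)$. Then
$$J:=\mathcal J(I^c)=\Gamma(Y,L),\qquad H^i(Y,L)=0\quad(i>0).$$
The second statement is local vanishing [La, 9.4.1]. We also need Skoda's theorem [La, §9.6]: if $I$ has $r$ generators, then $\mathcal J(I^n)=I\,\mathcal J(I^{n-1})$ for all integers $n\ge r$.

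The first condition concerns linkage. Its proof combines the Koszul complexes used in [L] and [LL] with a splitting argument like that of Kovács [Ko].

**Theorem 1.2.** *Let $J\neq R$ be a multiplier ideal, and let $\mathfrak f\subset J$ be generated by a regular sequence of length $r\ge2$. Then*
$$\mathfrak f:J\ \subset\ \mathfrak f+\mathcal J(\mathfrak f^{\,r-1}).$$

*Proof.* Choose $Y$ so that also $\mathfrak f\mathcal O_Y=\mathcal O_Y(-\Phi)$, and put $\omega=\mathcal O_Y(K_h)$. Since $\mathcal O_Y(-\Phi)\subset L$, the inclusion $\mathfrak f\subset J$ factors in the derived category as
$$\mathfrak f\to R\Gamma(Y,\mathcal O_Y(-\Phi))\to R\Gamma(Y,L)=J.$$
Applying $\operatorname{Ext}^{r-1}_R(-,R)$ and Grothendieck duality, we get
$$\operatorname{Ext}^{r-1}(J,R)\to H^{r-1}(Y,\omega(\Phi))\to\operatorname{Ext}^{r-1}(\mathfrak f,R)=R/\mathfrak f .$$
For a module $M$ killed by $\mathfrak f$ one has $\operatorname{Ext}^r(M,R)=\operatorname{Hom}(M,R/\mathfrak f)$. Hence the composite has image $(\mathfrak f:J)/\mathfrak f$.

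It remains to find the image of the second map. Put $\Lambda^p=\bigwedge^pR^r$. The Koszul complex $\Lambda^r\to\dots\to\Lambda^1$ resolves $\mathfrak f$. Its pullback to $Y$ is a subcomplex of
$$\Lambda^r\otimes\mathcal O_Y((r-1)\Phi)\to\dots\to\Lambda^2\otimes\mathcal O_Y(\Phi)\to\Lambda^1\otimes\mathcal O_Y,$$
which resolves $\mathcal O_Y(-\Phi)$. Dualizing into $\omega$ gives a resolution of $\omega(\Phi)$ by sums of the sheaves $\omega(-i\Phi)$, $0\le i\le r-1$. These have no higher cohomology, and their global sections are the ideals $\mathcal J(\mathfrak f^{\,i})$.

So $R\Gamma(Y,\omega(\Phi))$ is the subcomplex of the dual Koszul complex with terms $\mathcal J(\mathfrak f^{\,i})(\Lambda^{i+1})^*$, and the second map is induced by this inclusion. In degree $r-1$ its image is $(\mathfrak f+\mathcal J(\mathfrak f^{\,r-1}))/\mathfrak f$. ∎

**(1.3).** (Base schemes.) For the rest of this section $R=k[x,y,z]_{\mathfrak m}$, and $S_i$ is the space of forms of degree $i$. Let $V$ be the blowup of $\mathfrak m$ and $E\cong\mathbb P^2$ its exceptional divisor, so that $\mathcal O_V(-iE)|_E=\mathcal O_E(i)$.

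With $J$ as in (1.1), choose $Y$ to have a map $\rho:Y\to V$, and put $\mathcal M=\rho_*L$. This sheaf of rational functions contains $J\mathcal O_V$ and agrees with it off $E$. Moreover
$$\Gamma(V,\mathcal M)=J,\qquad H^1(V,\mathcal M)=0.$$
It may be larger than $J\mathcal O_V$ even at the generic point of $E$. For that reason we work with the subsheaves
$$\mathcal M_i=\mathcal M\cap\mathcal O_V(-iE).$$

The subsheaf $\mathcal M_i/\mathcal M_{i+1}$ of $\mathcal O_E(i)$ defines a closed subscheme $Z_i\subset E$, over $k$. Multiplication by a local equation of $E$ shows that $Z_{i+1}\subset Z_i$. The leading form of any element of $J$ of order $i$ vanishes on $Z_i$.

Put $\mathcal Q_n=\mathcal O_V(-nE)/\mathcal M_n$. If $\mathfrak m^{j+1}\subset J$ and $n\le j$, then $\mathcal Q_n$ has a filtration with successive quotients $\mathcal O_{Z_i}(i)$, $n\le i\le j$. The first of these, $\mathcal O_{Z_n}(n)$, is a quotient of $\mathcal Q_n$.

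**Lemma 1.3.1.** *The natural map $\mathfrak m^n/(J\cap\mathfrak m^n)\to\Gamma(V,\mathcal Q_n)$ is injective. It is bijective if no nonzero form of degree $<n$ vanishes on $Z_n$.*

*Proof.* Injectivity holds because $\Gamma(V,\mathcal M_n)=J\cap\mathfrak m^n$. For surjectivity, use $H^1(V,\mathcal M)=0$ and the exact sequence
$$0\to\mathcal M\to\mathcal M+\mathcal O_V(-nE)\to\mathcal Q_n\to0 .$$
It suffices to show that every global section $u$ of the middle sheaf lies in $\mathfrak m^n$.

Being regular off $E$, the function $u$ lies in $R$. Suppose it has order $i<n$. Locally $u=u'+u''$ with $u'\in\mathcal M$ and $u''\in\mathcal O_V(-nE)$. Then $u'\in\mathcal M_i$, and $u'$ has the same image as $u$ in $\mathcal O_E(i)$. So the leading form of $u$ vanishes on $Z_i\supset Z_n$, contrary to hypothesis. ∎

**(1.4).** (A sufficient condition.) Let $\mu:W\to\mathbb P^2_k$ be a birational morphism from a smooth projective surface, and let $H$ be the pullback of a line.

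**Proposition 1.4.1.** *Let $N$ be an effective divisor on $W$ and $n\geq1$. Suppose that*
$$nH-N-K_W\sim_{\mathbb Q}\Theta+P,$$
*where $P$ is nef and big, and $\Theta$ has simple normal crossings and coefficients in $[0,1)$. Put $\mathcal I=\mu_*\mathcal O_W(-N)$ and $U=H^0(\mathcal I(n))\subset S_n$. Then $H^1(\mathcal I(n))=0$, and $U+\mathfrak m^{n+1}$ is a multiplier ideal.*

*Proof.* By Kodaira's lemma and Bertini's theorem, $P\sim_{\mathbb Q}\eta H+\Theta'$ with $\eta>0$ small, $\Theta'\ge0$, and $(W,\Theta+\Theta')$ Kawamata log terminal. Put $\Delta=\mu_*(\Theta+\Theta'+N)$. Then
$$K_W+\Theta+\Theta'+N=\mu^*(K_{\mathbb P^2}+\Delta).$$
Hence $\deg\Delta=n+3-\eta$ and $\mathcal J(\Delta)=\mathcal I$. Nadel vanishing [La, 9.4.8] gives $H^1(\mathcal I(n))=0$.

After multiplying $\Delta$ by a rational number slightly greater than 1, we may assume that $\mathcal J(\lambda\Delta)=\mathcal I$ for all $\lambda$ near 1. Write $q\Delta=\{\phi=0\}$ for a form $\phi$. Choose a rational $\epsilon>0$ so small that
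$$\epsilon q<1,\qquad \mathcal J((1-\epsilon q)\Delta)=\mathcal I,\qquad t:=n+3-\epsilon-\deg\Delta>0.$$
Put
$$\mathfrak a=(\phi)+\mathfrak m^{\deg\phi+1},\qquad J'=\mathcal J(\mathfrak a^{1/q}\mathfrak m^t).$$
Since $\mathfrak m^{\deg\phi+1}\subset\mathfrak a\subset\mathfrak m^{\deg\phi}$ and $\mathcal J(\mathfrak m^s)=\mathfrak m^{\lfloor s\rfloor-2}$, we have $\mathfrak m^{n+1}\subset J'\subset\mathfrak m^n$. We must show that $J'\cap S_n=U$.

Take a log resolution of $\Delta$. For a prime divisor $T$ on it, let $a_T$ be its log discrepancy over $\mathbb P^2$ and $\gamma_T$ its coefficient in the pullback of $\Delta$. The total space of the pullback of $\mathcal O(-1)$ gives a log resolution of $\phi\mathfrak m$. On it the zero section $E'$ has log discrepancy 3, and the inverse image $T'$ of $T$ has log discrepancy $a_T$. Computing there, we find
$$U\subset\mathcal J(\phi^{1/q}\mathfrak m^t)\subset J'.$$

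If $u\in S_n\setminus U$, then $a_T+\operatorname{ord}_Tu\le(1-\epsilon q)\gamma_T$ for some $T$. Let $w$ be the monomial valuation with weight 1 on $T'$ and weight $\beta=q\gamma_T$ on $E'$. It is divisorial, with log discrepancy $a_T+3\beta$. Also
$$w(u)=n\beta+\operatorname{ord}_Tu,\qquad \tfrac1q\,w(\mathfrak a)+t\,w(\mathfrak m)=(n+3-\epsilon)\beta+\gamma_T .$$
Thus $a_T+3\beta+w(u)\le\frac1q w(\mathfrak a)+t\,w(\mathfrak m)$, and $u\notin J'$. ∎

## 2. Proof of Main Result

**(2.1).** (Rational points.) Let $J=(FA,FB)+\mathfrak m^7$, and let $U\subset S_6$ be the span of $FA$ and $FB$. The scheme defined by $U$ is the reduced disjoint union $C\cup D$, and $U$ consists of all sextics vanishing on it. So $J$ consists of the sections of $\mathcal O_V(-6E)$ that vanish on $C\cup D\subset V$. In particular $J$ is integrally closed.

*Necessity.* Suppose that $J$ is a multiplier ideal, and put $Z=Z_6$. Then $Z$ is a closed subscheme of $C\cup D$, and $\mathcal Q_6=\mathcal O_Z(6)$. By Lemma 1.3.1, every sextic vanishing on $Z$ lies in $U$.

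No nonzero form of degree $<6$ vanishes on $Z$, since its multiples would give at least three independent elements of $U$. The lemma therefore gives
$$S_6/U\cong H^0(\mathcal O_Z(6)),\qquad\text{of dimension }26.$$

Write $Z=C'\cup D'$, where $D'\subset D$, and $C'$ is either $C$ or an effective divisor on $C$. The map $S_6\to H^0(\mathcal O_{C'}(6))$ is surjective and factors through $H^0(\mathcal O_C(6))$, which has dimension 18. As $\deg D'\le9$, there are only two possibilities.

- $\deg D'=8$. Then the remaining point of $D$ is $k$-rational.
- $\deg D'=9$ and $h^0(\mathcal O_{C'}(6))=17$. Then $C'$ is a divisor of degree 17, so $\mathcal O_C(6)(-C')$ has degree 1. By Riemann–Roch it has a nonzero section, whose zero is a $k$-rational point of $C$.

*Sufficiency.* Suppose first that $p\in C(k)$. The pencil spanned by $A$ and $B$ defines a morphism $C\to\mathbb P^1$ of degree 9. A general $k$-line through $p$ meets $C$ in two further geometric points $p_1,p_2$. Let $A_i$ be the member of the pencil through $p_i$.

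The curves $A_1,A_2$ are smooth, are transverse to $C$, and miss $p$. They are distinct, because a morphism of odd degree cannot factor through the projection from $p$. The curve $Q=A_1+A_2$ is defined over $k$, and so is the set of 16 points
$$\Sigma=(C\cap Q)\setminus\{p_1,p_2\}.$$

We now use repeated blowups, in the manner of [LW]. Let $W$ be obtained by blowing up $D$ and $p$, and by blowing up each $s\in\Sigma$ seven times along $Q$. This surface is defined over $k$, and we compute on it over $\bar k$.

Let $E_D$ and $E_p$ be the exceptional divisors over $D$ and $p$. Let $e_{s,1},\dots,e_{s,7}$ be the total transforms of the successive exceptional curves over $s$. Put
$$e=\sum_{s,i}e_{s,i},\qquad e'=\sum_s e_{s,7},\qquad \Theta_0=\sum_s\sum_{i=1}^6\frac i7\,(e_{s,i}-e_{s,i+1})=\frac e7-e'.$$
The divisors $e_{s,i}-e_{s,i+1}$ are smooth curves. They form chains disjoint from the proper transform $\tilde Q=\tilde A_1+\tilde A_2$. We have
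$$K_W\sim-3H+E_D+E_p+e,\qquad \tilde Q\sim6H-2E_D-e.$$
With $N=E_D+E_p+e'$, it follows that $6H-N-K_W\sim_{\mathbb Q}\tilde Q+\Theta_0+P_0$, where
$$P_0=3H-2E_p-\tfrac17e\ \sim_{\mathbb Q}\ \big(2(H-E_p)+\tfrac17H\big)+\tfrac27E_D+\tfrac17\tilde Q .$$
Set
$$P=P_0+\tfrac1{60}\tilde Q,\qquad \Theta=\Theta_0+\tfrac{59}{60}\tilde Q.$$

The class $P$ is the sum of a nef and big class and an effective divisor supported on $E_D\cup\tilde Q$. The curves $\tilde A_i$ are disjoint, with $\tilde A_i^2=-56$ and $P_0\cdot\tilde A_i=1$. So $P\cdot\tilde A_i>0$. On each component of $E_D$, the class $P$ has degree $2/60$. Hence $P$ is nef and big, and Proposition 1.4.1 applies.

Here $\mathcal I$ is the ideal sheaf of the 26 points $D\cup\Sigma\cup\{p\}$. Since $H^1(\mathcal I(6))=0$, the space $H^0(\mathcal I(6))$ has dimension 2. It contains $U$, so it equals $U$. Thus $J$ is a multiplier ideal.

Suppose next that $p\in D(k)$. Let $Q$ be a smooth member of the pencil over $k$, and put $\Sigma=D\setminus\{p\}$. Blow up each point of $\Sigma$ seven times along $Q$. Define $e,e',\Theta_0$ as before, and put $N=\mu^*C+e'$. Then $6H-N-K_W\sim_{\mathbb Q}\tilde Q+\Theta_0+P_0$, where now
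$$P_0=3H-\tfrac17e\sim_{\mathbb Q}\tfrac{18}7H+\tfrac17\tilde Q,\qquad P_0\cdot\tilde Q=1,\qquad\tilde Q^2=-47.$$
The same formulas for $P$ and $\Theta$ satisfy the hypotheses of Proposition 1.4.1. This time $\mathcal I(6)\cong\mathcal I_\Sigma(3)$, whose space of sections has dimension $10-8=2$. So again $H^0(\mathcal I(6))=U$. ∎

**(2.2).** (Complete intersections.) Write $I=(f_1,\dots,f_r)$. The inequality $\operatorname{lct}(I)>r-1$ means that $\mathcal J(I^{r-1})=R$. When it holds, Skoda's theorem gives $I^m=\mathcal J(I^{m+r-1})$. It always holds for $r=1$.

Conversely, let $r\ge2$ and suppose that $I^m$ is a multiplier ideal. Put
$$\mathfrak f=(f_1^m,\dots,f_r^m),\qquad s=(m-1)(r-1).$$
As $\mathfrak f$ is a reduction of $I^m$, Skoda's theorem gives
$$\mathcal J(\mathfrak f^{\,r-1})=\mathcal J(I^{m(r-1)})=I^s\mathcal J(I^{r-1}).$$
Since $s+m=r(m-1)+1$, we have $I^s\subset\mathfrak f:I^m$. Theorem 1.2 then shows that the module $M=(I^s+\mathfrak f)/\mathfrak f$ satisfies $M=\mathcal J(I^{r-1})M$.

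The $f_i$ form a regular sequence, so $(f_2\cdots f_r)^{m-1}\notin\mathfrak f$. Thus $M\ne0$, and Nakayama's lemma gives $\mathcal J(I^{r-1})=R$. ∎

**(2.3).** (The genus bound.) We may assume $g\ge2$. Let $C=\{F=0\}\subset E$. In the notation of (1.3), $Z_d\subset C$. The scheme $Z_j$ is finite, since $J$ contains a form of degree $j$ not divisible by $F$.

*We claim that $Z_d=C$.* Otherwise $Z_d$ is a divisor on $C$, of degree $\ell$ say, and it contains every $Z_i$ with $i\ge d$. Lemma 1.3.1 with $n=j-1$ gives
$$2\ell\ \ge\ h^0(\mathcal Q_{j-1})\ \ge\ h^0(\mathcal O_C(j-1))=(j-1)d-g+1\ >\ 2d^2 .$$
By Bézout's theorem, no nonzero form of degree $<d$ vanishes on $Z_d$. So $\mathfrak m^d\to\Gamma(\mathcal Q_d)$ is surjective. As $\mathcal Q_d$ has finite length, $S_d\to H^0(\mathcal O_{Z_d}(d))$ is surjective too. Hence $\ell\le h^0(\mathcal O_C(d))\le d^2$, a contradiction.

There is therefore an $i$ with $d<i\le j$ such that $Z_{i-1}=C$ and $Z_i$ is finite. Let $\xi$ be the generic point of $C$, and let $\tau$ be a local equation of $E$ at $\xi$. Then
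$$\tau^i\in\mathcal M_\xi,\qquad \tau^i\notin\mathcal M(-E)_\xi .$$

We pass from $\mathcal M$ to $\mathcal M(-E)$ one divisor at a time, by the usual tie-breaking argument of Kawamata and Shokurov. Take $Y$ projective over $R$, with $G$ and the exceptional divisors together having simple normal crossings. Choose a small effective exceptional $\mathbb Q$-divisor $G'$ with $-G'$ ample, and put
$$\Phi_t=cG+G'+t\rho^*E\qquad(0\le t\le1).$$
Then $\lfloor\Phi_0\rfloor=\lfloor cG\rfloor$, and each $-\Phi_t$ is ample. For a general choice of the coefficients of $G'$, the divisor $\lfloor\Phi_t\rfloor$ increases by one prime divisor at a time.

Let $L^0\supset\dots\supset L^b$ be the successive values of $\mathcal O_Y(K_h-\lfloor\Phi_t\rfloor)$, and put $\mathcal M^s=\rho_*L^s$. Thus $\mathcal M^0=\mathcal M$ and $\mathcal M^b=\mathcal M(-E)$. By Kawamata–Viehweg vanishing, each $L^s$ has no higher cohomology and no higher direct images on $V$.

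Choose $s$ with $\tau^i\in\mathcal M^s_\xi\setminus\mathcal M^{s+1}_\xi$, and write $L^{s+1}=L^s(-T)$. Then
$$\mathcal K:=\mathcal M^s/\mathcal M^{s+1}=\rho_*(L^s|_T)$$
is a torsion-free sheaf on $\rho(T)$, and $C\subset\rho(T)\subset E$. The nonzero class of $\tau^i$ in $\mathcal K_\xi$ is killed by $F/\tau^d$, because $F\tau^{i-d}\in\mathcal M(-E)_\xi$. So $\rho(T)=C$, and $\mathcal K$ is a vector bundle on $C$, of rank $a\ge1$ say.

By adjunction, $L^s|_T$ is numerically the sum of $K_T$, an ample $\mathbb Q$-divisor, and a fractional normal crossing divisor. Kawamata–Viehweg vanishing on $T$ therefore gives
$$H^1(C,\mathcal K\otimes\alpha)=0\qquad\text{for all }\alpha\in\operatorname{Pic}^0(C).$$
So the spaces $H^0(\mathcal K\otimes\alpha)$ form a vector bundle on the Jacobian. Its total Chern class is numerically $\exp(-a\theta)$, with $\theta$ the theta class. For line bundles this is the calculation in [ACGH, VII.4], and in general one filters $\mathcal K$ by line bundles. Since $\theta^g\neq0$, the bundle has rank at least $g$. That is, $h^0(\mathcal K)\ge g$.

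On the other hand, $\Gamma(\mathcal M^s)\subset J$ maps onto $H^0(\mathcal K)$. Every element of $\mathfrak mJ+\mathfrak m^{j+1}$ has its germ at $\xi$ in $\mathcal M(-E)_\xi$. Those lying in $\Gamma(\mathcal M^s)$ therefore map to zero in the torsion-free sheaf $\mathcal K$. Hence
$$g\le h^0(\mathcal K)\le\dim_kJ/(\mathfrak mJ+\mathfrak m^{j+1})=1+\dim_k J/\big((F)+\mathfrak m^{j+1}\big).\qquad∎$$

*Remarks.* 1. Over $\mathbb Q$, take
$$F=3x^3+4y^3+5z^3,\qquad A=x^3-2z^3,\qquad B=y^3-3z^3.$$
Selmer's cubic $F=0$ has points over $\mathbb R$ and over every $\mathbb Q_p$, but none over $\mathbb Q$ [S]. Also $D(\mathbb Q)=\emptyset$. So the ideal in (i) is a multiplier ideal over every completion of $\mathbb Q$, but not over $\mathbb Q$.

For any smooth cubic over $\mathbb Q$ one can choose $A,B$ as in (i) with $D(\mathbb Q)=\emptyset$. A procedure for recognizing multiplier ideals in three variables would thus decide which smooth plane cubics have rational points.

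2. Part (ii) is stronger than the syzygy condition. Let $f\in\mathfrak m^6$ be general, and put $I=(x^2+y^3+z^6,\,f)\subset\mathbb C[x,y,z]_{\mathfrak m}$. This is a radical ideal whose only minimal syzygy is nonzero modulo $\mathfrak m^3$, so [LL] does not exclude it. The weights $(3,2,1)$ show that $\operatorname{lct}(I)\le1$. Hence no power $I^m$, $m\geq1$, is a multiplier ideal.

3. In (iii), take $d\ge5$ and a general line bundle $\mathcal N$ of degree $g+1$ on $C$. It is globally generated, with $h^0=2$ and $h^1=0$. Write $\mathcal N=\mathcal O_C(j)(-\Sigma)$ with $\Sigma$ reduced. Let $J$ be generated by $F$, by $\mathfrak m^{j+1}$, and by the forms of degree $j$ vanishing on $\Sigma$.

Then $J$ is integrally closed, being the inverse image of an integrally closed ideal of $R/(F)$. It is not a multiplier ideal, since $2<g-1$.

Yet $J\mathcal O_V(-aE)$ has no higher cohomology for $a\ge0$. Indeed, the graded pieces of its filtration by order along $E$ are sheaves $\mathcal O_E(n)$ with $n\ge0$, together with one extension of $\mathcal N(a)$ by such a sheaf. This vanishing is the only property of multiplier ideals needed for the argument in [LL]. So $J$ satisfies the syzygy condition.

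4. Function fields turn (i) into a statement about complex varieties.

**Corollary 2.4.** *There is an ideal $J\subset\mathbb C[t,x,y,z]$ with the following properties at all but finitely many points of the $t$-axis. It generates a multiplier ideal in the ring of convergent power series, and in the completion. It does not generate one in the algebraic local ring.*

*Proof.* Take $J=(FA,FB)+(x,y,z)^7$, where
$$F=x^3+ty^3+t^2z^3,\qquad A=x^3-tz^3,\qquad B=y^3-(t+1)z^3.$$
The hypotheses of (i) hold over $k=\mathbb C(t)$. Comparing orders at $t=0$ modulo 3 shows that $C(k)=D(k)=\emptyset$. So $J$ is not a multiplier ideal at the generic point of the axis. Multiplier ideals localize, so it is not one at any point of the axis.

Over $\mathbb C(\sigma)$, with $\sigma^3=t$, the cubic has the point $(\sigma:-1:0)$. By (i), there are an ideal $I\subset\mathbb C[\sigma,x,y,z]$ and $c>0$ such that $J$ generates $\mathcal J(I^c)$ at the generic point of the $\sigma$-axis. The equality then holds at all but finitely many points of that axis. For $\sigma\ne0$ the map $\sigma\mapsto t$ is a local analytic isomorphism, and multiplier ideals commute with analytification and completion. ∎
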